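\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\prd}{prd}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\FI}{{\mathcal{FI}}}
\newcommand{\wA}{{\widetilde{\mathcal{A}}}}
\newcommand{\wI}{{\widetilde{I}}}

\title{On central stability and gluing of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Li showed that, over a linear category indexed by the non-negative integers, the centrally stable modules are exactly those presented in finite degrees, and that such modules are $d$-step centrally stable when the relations of the category have degrees at most $d$. We obtain both theorems from one short lemma, which is proved by gluing two modules along the degrees where they agree. The proof needs no induction and no calculation with tensors. It also allows the category to have generators of any degree up to $d$, and in this generality the second theorem, with its explicit range, has a converse.
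\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $R$, and an $R$-linear category $\cA$ whose objects are the non-negative integers and which has no nonzero morphism from $m$ to $n$ when $m>n$. A module $V$ over $\cA$ is a sequence of $R$-modules $V_n$ on which the morphisms of $\cA$ act. Roughly speaking, $V$ is \emph{centrally stable} if, for large $N$, it is induced from its terms $V_0,\ldots,V_N$. It is \emph{$d$-step centrally stable} if, for large $N$, its part in degrees $>N-d$ is induced from the $d$ terms $V_{N-d+1},\ldots,V_N$.

The basic example is the linearization of a skeleton of $\FI$, the category of finite sets and injections. Central stability originates in the work of Putman \cite{Putman} on representations of symmetric groups. It was established for finitely generated $\FI$-modules over noetherian rings by Church, Ellenberg, Farb, and Nagpal \cite[Theorem C]{CEFN}, and their result was extended by Church and Ellenberg \cite{CE} and by Putman and Sam \cite[Theorem E]{PS}. For an arbitrary $\cA$, Gan and Li proved the following two statements; see \cite[Theorems 3.2 and 4.5]{GL}.
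\begin{itemize}
\item[(A)] Central stability is equivalent to being presented in finite degrees. More precisely, $V$ is induced from $V_0,\ldots,V_N$ exactly when its presentation degree is at most $N$.
\item[(B)] Modules presented in finite degrees are $d$-step centrally stable, provided that the ideal of relations of $\cA$ is generated in degrees $\leqslant d$.
\end{itemize}
A form of (A) for functors on any small category is due to Djament \cite[Proposition 2.14]{Dj}. The various notions called central stability in the literature are compared by Patzt \cite[\S6]{Patzt}.

Let us recall how the proof in \cite{GL} goes. Statement (A) comes quickly from a lemma of Morita theory, and most of the work lies in passing from (A) to (B). The terms $V_0,V_1,\ldots,V_{N-d}$ are discarded one at a time. To discard $V_m$, one shows that a map between two tensor products is bijective by writing down its inverse \cite[Lemma 4.6]{GL}. For this, one factors the morphisms out of $m$ through $m+1$, identifies the kernel of the composition map, checks that an auxiliary map vanishes on this kernel, extends the resulting map by cases, and verifies that the extension is balanced and is an inverse. We know of no other proof of (B) in this generality.

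The aim of this note is to replace these steps by one observation. Let $W$ be the module induced from $V_M,\ldots,V_N$. It agrees with $V$ in these degrees, so we can form the sequence
\begin{equation} \label{glued sequence}
V_0,\ \ldots,\ V_{M-1},\quad V_M=W_M,\ \ldots,\ V_N=W_N,\quad W_{N+1},\ W_{N+2},\ \ldots.
\end{equation}
If no generator or relation of $\cA$ reaches across the overlap, this sequence is again a module. It has to be $V$, because it is generated in degrees $\leqslant N$ and satisfies the defining relations of $V$. Taking $M=0$ gives the main implication in (A), and taking $M=N-d+1$ gives (B). Thus (B) no longer depends on (A), and one argument, of about the length previously needed for (A) alone, proves both. For the easy implication in (A) we keep the argument of \cite{GL}.

Gluing along an overlap is not a new idea. It is familiar in symbolic dynamics, where allowed words in a shift of finite type can be joined along a sufficiently long common subword \cite[\S2.1]{LM}. The closest construction we know is that of Haine, Ramzi, and Steinebrunner \cite[\S2]{HRS}, who attribute the same method to earlier work of Martini and Wolf. They compute left Kan extensions for a pushout of $\infty$-categories along a fully faithful functor, and \eqref{glued sequence} is an elementary linear counterpart of their formula. Our contribution is to observe that gluing proves (B). The proofs below use no result from the works cited.

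\subsection*{Outline of the paper}
Section \ref{generalities} contains the definitions.

In Section \ref{central stability}, we prove the key lemma and read off (A).

In Section \ref{d-step section}, we read off (B), under a weaker hypothesis than that of \cite{GL}.

In Section \ref{last section}, which is not needed for (A) or (B), we show that this weaker hypothesis is necessary for the range we obtain, and we give two examples.

\section{Generalities} \label{generalities}

\subsection{Notations and definitions}
We follow the conventions of \cite[\S2.1]{GL}. Write $\Z_+$ for the set of objects of $\cA$, and
\begin{equation*}
A=\bigoplus_{m,n\in\Z_+}\Hom_{\cA}(m,n)
\end{equation*}
for its category algebra. Let $e_n\in A$ be the identity of the object $n$, and put $e_{M,N}=e_M+\cdots+e_N$ for $M\leqslant N$. An $A$-module $V$ is \emph{graded} if it is the direct sum of the $V_n:=e_nV$. In that case $V_{\geqslant M}:=\bigoplus_{n\geqslant M}V_n$ is a submodule of $V$.

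The \emph{presentation degree} $\prd(V)$ of a graded $A$-module $V$ is the least $p\in\Z_+$ admitting an exact sequence
\begin{equation} \label{presentation}
\bigoplus_{j\in J}Ae_{0,p}\longrightarrow\bigoplus_{i\in I}Ae_{0,p}\longrightarrow V\longrightarrow 0
\end{equation}
with arbitrary sets $I$ and $J$. If there is no such $p$, we put $\prd(V)=\infty$. We call $V$ \emph{presented in finite degrees} if $\prd(V)<\infty$.

For $0\leqslant M\leqslant N$ and $e=e_{M,N}$, multiplication is a homomorphism of graded $A$-modules
\begin{equation*}
\mu_{M,N}: Ae\otimes_{eAe}eV\longrightarrow V_{\geqslant M},\qquad a\otimes x\longmapsto ax.
\end{equation*}

\begin{definition}[{\cite[Definitions 2.2 and 2.3]{GL}}]
We call $V$ \emph{centrally stable} if the source and the target of $\mu_{0,N}$ are isomorphic for all large $N$. Given $d\geqslant 1$, we call $V$ \emph{$d$-step centrally stable} if the source and the target of $\mu_{N-d+1,N}$ are isomorphic for all large $N$.
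\end{definition}

\subsection{Arrows and relations}
A \emph{presentation} of $\cA$ is a description of $\cA$ as the $R$-linear path category of a quiver, modulo the ideal generated by a set of relations. The quiver has vertex set $\Z_+$, and each arrow $m\to n$ has $m\leqslant n$. A \emph{relation from $m$ to $n$} is an $R$-linear combination of paths from $m$ to $n$. The \emph{degree} of an arrow or a relation from $m$ to $n$ is $n-m$. There may be infinitely many arrows and relations.

A presentation always exists: take an arrow $[\alpha]$ for each morphism $\alpha:m\to n$ with $m\leqslant n$, and impose the relations
\begin{equation} \label{table}
[r\alpha+\beta]=r[\alpha]+[\beta],\qquad [\alpha\beta]=[\alpha][\beta],\qquad [e_n]=1_n
\end{equation}
whenever they make sense, where $r\in R$ and $1_n$ is the empty path at $n$.

Once a presentation is chosen, a graded $A$-module is the same thing as a sequence of $R$-modules, with a linear map for each arrow, such that each relation acts as zero. A homomorphism is a sequence of linear maps commuting with the arrows.

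\section{Central stability} \label{central stability}

\subsection{Key lemma}
Both main theorems follow directly from the next lemma.

\begin{lemma} \label{key lemma}
Let $0\leqslant M\leqslant N$. Suppose that $\cA$ has a presentation in which each arrow and each relation, say from $m$ to $n$, satisfies
\begin{equation} \label{dichotomy}
n\leqslant N\quad\mbox{or}\quad m\geqslant M.
\end{equation}
Then $\mu_{M,N}$ is an isomorphism for every graded $A$-module $V$ with $\prd(V)\leqslant N$.
\end{lemma}

\begin{proof}
Put $e=e_{M,N}$ and $W=Ae\otimes_{eAe}eV$. The module $W$ is generated by $eW=eAe\otimes_{eAe}eV$, which $\mu_{M,N}$ identifies with $eV$. We may therefore define
\begin{equation*}
U_n=\begin{cases} V_n & \mbox{if } n\leqslant N,\\ W_n & \mbox{if } n\geqslant M.\end{cases}
\end{equation*}
Let an arrow $m\to n$ act on $U$ as it does on $V$ if $n\leqslant N$, and as it does on $W$ if $m\geqslant M$. By \eqref{dichotomy} one of these rules applies, and they agree when both do. A relation from $m$ to $n$ involves only vertices between $m$ and $n$. So by \eqref{dichotomy} it acts on $U_m$ as it does on $V_m$ or as it does on $W_m$, that is, as zero. Hence $U$ is a graded $A$-module. It is generated in degrees $\leqslant N$, and there is a homomorphism $\varphi:U\to V$ equal to the identity in degrees $\leqslant N$ and to $\mu_{M,N}$ in degrees $\geqslant M$.

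Put $f=e_{0,\prd(V)}$. By \eqref{presentation}, the module $V$ has generators $x_i\in fV$ with defining relations $\sum_i a_{ji}x_i=0$, where $a_{ji}\in fAf$. Since $fU=fV$ as $fAf$-modules, the $x_i$ satisfy the same relations in $U$. Thus there is a homomorphism $\sigma:V\to U$ with $\sigma(x_i)=x_i$, and $\varphi\sigma=\mathrm{id}_V$. This equation forces $\sigma$ to be the identity in degrees $\leqslant N$. These degrees generate $U$, so $\sigma$ is surjective. Therefore $\varphi$ is an isomorphism, and so is its restriction $\mu_{M,N}$.
\end{proof}

\subsection{Central stability and presentation in finite degrees}
The case $M=0$ gives \cite[Theorem 3.2]{GL}.

\begin{theorem} \label{first theorem}
For a graded $A$-module $V$ and $e=e_{0,N}$, one has $Ae\otimes_{eAe}eV\cong V$ if and only if $\prd(V)\leqslant N$. In particular, the centrally stable modules are exactly the modules presented in finite degrees.
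\end{theorem}

\begin{proof}
When $M=0$, every presentation satisfies \eqref{dichotomy}. So $\mu_{0,N}$ is an isomorphism if $\prd(V)\leqslant N$, by Lemma \ref{key lemma}. Conversely, the functor $Ae\otimes_{eAe}(-)$ takes a free presentation of the $eAe$-module $eV$ to a presentation of $Ae\otimes_{eAe}eV$ of the form \eqref{presentation} with $p=N$.
\end{proof}

\section{{\it d}-step central stability} \label{d-step section}

\subsection{Ideal of relations} \label{ideal subsection}
We first recall the hypothesis of (B). Let $\wA$ be the $R$-linear category on $\Z_+$ with $\End_{\wA}(m)=\End_{\cA}(m)$, with
\begin{equation*}
\Hom_{\wA}(m,n)=\Hom_{\cA}(n-1,n)\otimes_{\End_{\cA}(n-1)}\cdots\otimes_{\End_{\cA}(m+1)}\Hom_{\cA}(m,m+1)
\end{equation*}
for $m<n$, and with no other nonzero morphisms. Composition gives a functor $\wA\to\cA$; let $\wI(m,n)$ be its kernel on $\Hom_{\wA}(m,n)$.

\begin{definition}[{\cite[Definition 4.1]{GL}}] \label{ideal definition}
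For $d\geqslant 1$, the \emph{ideal of relations of $A$ is generated in degrees $\leqslant d$} if the functor $\wA\to\cA$ is full and every $\wI(m,n)$ with $n-m\geqslant d$ lies in the ideal of $\wA$ generated by the $\wI(r,r+d)$, $r\in\Z_+$.
\end{definition}

In this situation $\cA$ has a presentation with arrows of degree $\leqslant 1$ and relations of degree $\leqslant d$. Indeed, by the universal property of a tensor algebra, $\wA$ is presented by the arrows $[\alpha]$ and the relations \eqref{table} of degree $\leqslant 1$. To present $\cA$, add as relations the elements of the $\wI(m,n)$ with $n-m\leqslant d$.

\subsection{{\it d}-step central stability}
The case $M=N-d+1$ gives \cite[Theorem 4.5]{GL}, in the following more general form.

\begin{theorem} \label{second theorem}
Let $d\geqslant 1$. Suppose that $\cA$ has a presentation whose arrows and relations have degrees $\leqslant d$; this holds, in particular, if the ideal of relations of $A$ is generated in degrees $\leqslant d$. Let $V$ be a graded $A$-module presented in finite degrees. Then $\mu_{N-d+1,N}$ is an isomorphism for all $N\geqslant\max\{\prd(V),d-1\}$. Hence $V$ is $d$-step centrally stable.
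\end{theorem}

\begin{proof}
If $n-m\leqslant d$ and $n>N$, then $m\geqslant N-d+1$. So \eqref{dichotomy} holds with $M=N-d+1$, and Lemma \ref{key lemma} applies.
\end{proof}

\section{Necessity conditions} \label{last section}

\subsection{Necessity conditions}
The hypothesis of Theorem \ref{second theorem} cannot be weakened if one keeps the stated range of $N$. A related criterion for pushouts of $\infty$-categories appears in \cite[\S3.1]{HRS}.

\begin{proposition} \label{converse}
Let $d\geqslant 1$. Suppose that $\mu_{N-d+1,N}$ is an isomorphism for every graded $A$-module $V$ and every integer $N\geqslant\max\{\prd(V),d-1\}$. Then $\cA$ has a presentation whose arrows and relations have degrees $\leqslant d$.
\end{proposition}

\begin{proof}
Let $\cB$ be the category presented by the arrows $[\alpha]$ and the relations \eqref{table} of degree $\leqslant d$. Let $B$ be its category algebra, and define $\pi:B\to A$ by $\pi([\alpha])=\alpha$. We show by induction on $n-m$ that $\pi:e_nBe_m\to e_nAe_m$ is bijective. If $0\leqslant n-m\leqslant d$, the relations reduce every element of $e_nBe_m$ to a single arrow $[\alpha]$, and the claim follows.

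Suppose that $n-m>d$, and put $e=e_{n-d,n-1}$. Consider the maps
\begin{equation*}
e_nBe\otimes_{eBe}eBe_m\longrightarrow e_nBe_m\stackrel{\pi}{\longrightarrow}e_nAe_m.
\end{equation*}
The first, given by multiplication, is surjective, because every path from $m$ to $n$ visits one of the vertices $n-d,\ldots,n-1$. By induction, $\pi$ identifies $e_nBe$, $eBe$ and $eBe_m$ with $e_nAe$, $eAe$ and $eAe_m$. So the composite is the degree $n$ part of $\mu_{n-d,n-1}$ for $V=Ae_m$. This module is the cokernel of right multiplication by $e_{0,m}-e_m$ on $Ae_{0,m}$, whence $\prd(V)\leqslant m$. The composite is therefore bijective by hypothesis, and it follows that both maps are bijective.
\end{proof}

\subsection{Examples}
Assume that $R\neq 0$. A graded $R$-algebra $S=\bigoplus_{k\geqslant 0}S_k$ defines a category $\cA$ with $\Hom_{\cA}(m,n)=S_{n-m}$. A homogeneous presentation of $S$ gives a presentation of $\cA$ with the same degrees, by placing a copy of each generator and each relation at every vertex.

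(i) Let $S=R[x,y]$, with $x$ of degree $1$ and $y$ of degree $2$. The functor $\wA\to\cA$ is not full, so the condition of Definition \ref{ideal definition} fails for every $d$. Theorem \ref{second theorem} still applies with $d=3$, the degree of $xy-yx$.

(ii) Let $S=R[x]/(x^d)$, with $x$ of degree $1$ and $d\geqslant 2$, so that Theorem \ref{second theorem} applies with this $d$. Take $V=Ae_0$ and $e=e_{1,d-1}$. Then $eV\cong eAe_1$, so $Ae\otimes_{eAe}eV\cong Ae_1$ is nonzero in degree $d$, whereas $V_d=0$. Thus $\mu_{1,d-1}$ is not an isomorphism, and $\cA$ has no presentation in degrees $\leqslant d-1$. On the other hand, every module presented in finite degrees vanishes in large degrees, and so is $(d-1)$-step centrally stable. Hence the explicit range in Proposition \ref{converse} cannot be replaced by the condition that $N$ be large in terms of $V$.

\begin{thebibliography}{99}

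\bibitem{CE} T. Church, J. S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017), 2373--2418, arXiv:1506.01022.

\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb, R. Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. 18 (2014), 2951--2984, arXiv:1210.1854.

\bibitem{Dj} A. Djament, \emph{Des propri\'et\'es de finitude des foncteurs polynomiaux}, Fund. Math. 233 (2016), 197--256, arXiv:1308.4698.

\bibitem{GL} W. L. Gan, L. Li, \emph{On central stability}, Bull. Lond. Math. Soc. 49 (2017), 449--462, arXiv:1504.07675.

\bibitem{HRS} P. J. Haine, M. Ramzi, J. Steinebrunner, \emph{Fully faithful functors and pushouts of $\infty$-categories}, preprint (2025), arXiv:2503.03916.

\bibitem{LM} D. Lind, B. Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, Cambridge, 1995.

\bibitem{Patzt} P. Patzt, \emph{Central stability homology}, Math. Z. 295 (2020), 877--916, arXiv:1704.04128.

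\bibitem{Putman} A. Putman, \emph{Stability in the homology of congruence subgroups}, Invent. Math. 202 (2015), 987--1027.

\bibitem{PS} A. Putman, S. V. Sam, \emph{Representation stability and finite linear groups}, Duke Math. J. 166 (2017), 2521--2598.

\end{thebibliography}

\end{document}
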